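\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf A Short Proof of Well-Posedness for SPDE with Locally Monotone Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and R\"ockner on existence, uniqueness and the Markov property for SPDE with locally monotone coefficients, under the original assumptions. The Galerkin equations are never solved. We replace them by explicit Euler polygons whose coefficients stay frozen until the path leaves a small ball, so no existence theorem for finite-dimensional SDE is needed. One a priori estimate, one weak limit and one quadratic form then produce the solution. Apart from textbook facts, the only result we use is the It\^o formula for the square of the norm.
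\end{abstract}

\section{Introduction}

Let $H$ be a separable Hilbert space and $V$ a reflexive Banach space with a continuous and dense embedding into $H$. Identifying $H$ with its dual, we obtain the Gelfand triple
$$V\subset H\subset V^*.$$
We write $\la\cdot,\cdot\ra$ both for the inner product of $H$ and for the duality between $V^*$ and $V$, which agree on $H\times V$. Fix $T>0$ and a filtered probability space $(\Omega,\F,\F_t,\PP)$ satisfying the usual conditions,\footnote{Right continuity of a complete filtration is no restriction here: a continuous $(\F_{t+})$-adapted process with $\F_0$-measurable initial value is $(\F_t)$-adapted.} which carries a cylindrical Wiener process $W$ on a separable Hilbert space $U$. The Hilbert--Schmidt operators from $U$ to $H$ form the space $(L_2(U;H),\|\cdot\|_2)$. We study the equation
\begin{equation}\label{SEE}
\mathrm{d}X_t=A(t,X_t)\dd t+B(t,X_t)\dd W_t
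\end{equation}
with coefficients
$$A:[0,T]\times V\times\Omega\to V^*,\qquad B:[0,T]\times V\times\Omega\to L_2(U;H)$$
whose restrictions to $[0,t]\times V\times\Omega$ are $\mathcal B([0,t])\otimes\mathcal B(V)\otimes\F_t$-measurable for each $t$.

For monotone coefficients, \eqref{SEE} was solved by Pardoux \cite{Pa75} and by Krylov and Rozovskii \cite{KR79}, using the method of Minty \cite{Mi62}; see \cite{PR07} for an exposition. Building on the work of Menaldi and Sritharan \cite{MS02}, Liu and R\"ockner \cite{LR10} extended the theory to locally monotone coefficients, which cover the stochastic Burgers and 2-D Navier--Stokes equations. Their proof, like the later versions in \cite[Theorem 5.1.3]{LR15} and \cite{NS20}, rests on two successive limits. First, the Galerkin equations are solved by the existence theorem for finite-dimensional SDE with monotone coefficients (cf.\ \cite{KR79,Kr90} and \cite[Theorem 3.1.1]{PR07}). To apply this theorem one has to derive the continuity of the projected drift. The theorem also has a substantial proof of its own, in which Euler approximations are localized and shown to be Cauchy in probability. Second, the dimension is sent to infinity, and the limit is identified with the help of exponential weights that vary with the test process.

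For globally monotone coefficients the finite-dimensional theorem can be avoided. Marinelli, Scarpa and Stefanelli \cite{MSS20} use the resolvent of the drift. Gy\"ongy and Millet \cite{GM05}, whose approach is the closest to ours, discretize space and time together on deterministic grids; their explicit scheme requires $\alpha=2$ in the notation below. For locally monotone coefficients there is also the compactness method of R\"ockner, Shang and Zhang \cite{RSZ24}. It allows a weaker monotonicity condition, but it assumes non-random coefficients and a compact embedding $V\subset H$, and it passes through tightness and the Yamada--Watanabe theorem.

The purpose of this paper is to prove the theorem of \cite{LR10} with a single limit. We keep the classical monotonicity method and simplify its three steps.
\begin{enumerate}
\item[(a)] The approximations are explicit. We freeze the argument of the projected coefficients until the path has moved a small distance in $V$. The freezing error is then small by construction and needs no separate estimate. A suitable choice of this distance, depending on the current state, lets coercivity absorb the error.
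\item[(b)] There is one a priori estimate. It uses only the square of the norm, and it bounds a convex functional, so it passes directly to the weak limit.
\item[(c)] The limit is identified with one weight, which is the same for all test processes and vanishes at time $T$. The energy identity and local monotonicity then become two statements about one quadratic form.
\end{enumerate}
Like the proofs in \cite{LR10,LR15,NS20}, ours relies on the It\^o formula of Krylov and Rozovskii, which is stated in the Appendix. Everything else that is not a textbook fact is proved in Section 2.

The conditions on the coefficients are those of \cite{LR10}. We are given constants $\alpha>1$, $\beta\ge0$, $\theta>0$, $K$ and a positive adapted process $f\in L^1([0,T]\times\Omega)$, and we put $\alpha'=\alpha/(\alpha-1)$. For all $v,v_1,v_2\in V$ and all $(t,\omega)$ we require:
\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $s\mapsto\la A(t,v_1+sv_2),v\ra$ is continuous on $\mathbb R$.
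\item[$(H2)$] (Local monotonicity) For a measurable, locally bounded $\rho:V\to[0,\infty)$,
$$2\la A(t,v_1)-A(t,v_2),v_1-v_2\ra+\|B(t,v_1)-B(t,v_2)\|_2^2\le(K+\rho(v_2))\|v_1-v_2\|_H^2.$$
\item[$(H3)$] (Coercivity)
$$2\la A(t,v),v\ra+\|B(t,v)\|_2^2+\theta\|v\|_V^\alpha\le f_t+K\|v\|_H^2.$$
\item[$(H4)$] (Growth)
$$\|A(t,v)\|_{V^*}^{\alpha'}\le(f_t+K\|v\|_V^\alpha)(1+\|v\|_H^\beta).$$
\end{enumerate}

\begin{rem}
Several of our ingredients have precedents.

(1) Updating an approximation whenever a path has moved by a given amount is the device of Bichteler \cite{Bi81} and Karandikar \cite{Ka95} for pathwise stochastic integrals and Lipschitz equations. We have not seen it used, with a state-dependent distance, in the variational framework.

(2) The quantity bounded in (b) also appears in \cite{RSZ24}, where its two terms are estimated one after the other.

(3) Exponential weights are used in \cite{Br00,MS02,LR10}, and building the weight from the limit process goes back at least to Breckner \cite{Br00}. That the derivative of such a weight is automatically integrable is observed in \cite{NS20}. Our factor $T-t$ does the work of the averaging in time in \cite{PR07,LR10}, and our quadratic form is a weighted version of a functional in \cite{GM05}.
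\end{rem}

\begin{defn}
A solution of \eqref{SEE} is a continuous adapted $H$-valued process $X$ that agrees $\mathrm{d}t\otimes\PP$-a.e.\ with a progressively measurable $V$-valued process
$$\bar X\in L^\alpha([0,T]\times\Omega;V)\cap L^2([0,T]\times\Omega;H)$$
and satisfies, $\PP$-a.s.,
$$X_t=X_0+\int_0^tA(s,\bar X_s)\dd s+\int_0^tB(s,\bar X_s)\dd W_s,\qquad t\in[0,T].$$
\end{defn}

The result to be proved is the main theorem of \cite{LR10}.

\begin{thm}[Liu--R\"ockner]\label{T1}
Let $p\ge\beta+2$. Assume $(H1)$--$(H4)$ with $f\in L^{p/2}([0,T]\times\Omega)$, and assume that for some constant $C$ and all $t,v,\omega$,
\begin{equation}\label{c}
\|B(t,v)\|_2^2\le C(f_t+\|v\|_H^2),\qquad\rho(v)\le C(1+\|v\|_V^\alpha)(1+\|v\|_H^\beta).
\end{equation}
Then \eqref{SEE} has exactly one solution for each $X_0\in L^p(\Omega,\F_0,\PP;H)$, and
\begin{equation}\label{moment}
\E\Big(\sup_{t\in[0,T]}\|X_t\|_H^p+\int_0^T\|X_t\|_V^\alpha\dd t\Big)<\infty.
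\end{equation}
If $A$ and $B$ do not depend on $(t,\omega)$, then $X$ is a Markov process.
\end{thm}

\section{Proof of the main theorem}

After enlarging $K$ we may assume that $K\ge1$ and that \eqref{c} holds with $C=K$. From now on $C$ denotes constants that do not depend on the indices $n,k$ below. We fix $c$ with $\|\cdot\|_H\le c\|\cdot\|_V$.

Since $V$ is reflexive, $H$ is dense in $V^*$, so $V^*$ and $V$ are separable. Choose $e_1,e_2,\ldots\in V$, orthonormal in $H$, whose span is dense in $V$, and put
$$H_n=\operatorname{span}\{e_1,\ldots,e_n\},\qquad P_ny=\sum_{i=1}^n\la y,e_i\ra e_i,\quad y\in V^*.$$
Then $\la P_ny,v\ra=\la y,v\ra$ for $v\in H_n$, and $P_n$ is a contraction on $H$. We use the reflexive spaces of progressively measurable processes
\begin{gather*}
\K=L^\alpha([0,T]\times\Omega;V),\qquad\K^*=L^{\alpha'}([0,T]\times\Omega;V^*),\\
J=L^2([0,T]\times\Omega;L_2(U;H)).
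\end{gather*}
For a $V$-valued process $u$ define the random variables
$$N(u)=\esssup_{t\in[0,T]}\|u_t\|_H^2+\int_0^T\|u_t\|_V^\alpha\dd t,\qquad F=1+\int_0^Tf_t\dd t.$$
Note that $\E F^{p/2}<\infty$. Conditions $(H4)$ and \eqref{c} give the pathwise bound
\begin{equation}\label{growth}
\begin{split}
\int_0^T\big(\|A(t,u_t)\|_{V^*}^{\alpha'}+\|B(t,u_t)\|_2^2\big)\dd t
&\le C(F+N(u))\big(1+N(u)^{\beta/2}\big)\\
&\le C(F+N(u))^{p/2}.
\end{split}
\end{equation}

We begin with the approximations. Their construction uses neither $(H1)$ nor $(H2)$.

\begin{lem}\label{L1}
For each $n$ there are progressively measurable $H_n$-valued processes $X^n$ and $u^n$ such that, $\PP$-a.s.,
\begin{gather}
X^n_t=P_nX_0+\int_0^tP_nA(s,u^n_s)\dd s+\int_0^tP_nB(s,u^n_s)\dd W_s,\qquad t\in[0,T],\label{scheme}\\
\|X^n_t-u^n_t\|_V\le1/n,\qquad t\in[0,T),\label{close}
\end{gather}
and $\sup_n\E N(u^n)^{p/2}<\infty$.
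\end{lem}

\begin{proof}
Fix $n$, write $x,u$ for $X^n,u^n$, and set
$$\varepsilon=\min\Big\{\frac1n,\frac{\theta}{4K}\Big\},\qquad r(v)=\frac{\varepsilon}{1+\|v\|_H^\beta}.$$
Start with $\tau_0=0$ and $x_0=P_nX_0$. Once $x$ is defined up to the stopping time $\tau_k$, continue it by
$$x_t=x_{\tau_k}+\int_{\tau_k}^tP_nA(s,x_{\tau_k})\dd s+\int_{\tau_k}^tP_nB(s,x_{\tau_k})\dd W_s$$
up to the stopping time
$$\tau_{k+1}=\inf\{t\ge\tau_k:\|x_t-x_{\tau_k}\|_V\ge r(x_{\tau_k})\}\wedge T.$$
The integrals exist by \eqref{growth}. Put $u_t=x_{\tau_k}$ for $\tau_k\le t<\tau_{k+1}$, and $u_t=0$ for $t\ge\tau:=\lim_k\tau_k$. Then \eqref{scheme} and \eqref{close} hold for $t<\tau$. We prove the moment bound first and deduce from it that $\tau=T$.

For $t<\tau$ we have $\|x_t-u_t\|_V\le r(u_t)$. Hence $(H4)$ gives
\begin{align*}
2\la A(t,u_t),x_t-u_t\ra&\le2r(u_t)\big(1+\|A(t,u_t)\|_{V^*}^{\alpha'}\big)\\
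&\le2\varepsilon\big(1+f_t+K\|u_t\|_V^\alpha\big)\le2+2f_t+\frac\theta2\|u_t\|_V^\alpha.
\end{align*}
Adding $(H3)$ and using It\^o's formula in $H_n$, we obtain for fixed $k$ and $t\le\tau_k$
\begin{equation}\label{energy}
\|x_t\|_H^2+\frac\theta2\int_0^t\|u_s\|_V^\alpha\dd s\le\|X_0\|_H^2+\int_0^t\big(2+3f_s+K\|u_s\|_H^2\big)\dd s+M_t,
\end{equation}
where $M_t=2\int_0^{t\wedge\tau_k}\la x_s,B(s,u_s)\dd W_s\ra$. For $t\in[0,T]$ let
$$S_t=\sup_{s\le t\wedge\tau_k}\|x_s\|_H^2,\qquad G_t=S_t+\int_0^{t\wedge\tau_k}\|u_s\|_V^\alpha\dd s,\qquad I_t=F+\int_0^tS_s\dd s.$$
For $s<\tau_k$, $u_s$ is an earlier value of $x$, so $\|u_s\|_H^2\le S_s$. Therefore \eqref{energy} and \eqref{c} imply
$$G_t\le C\Big(\|X_0\|_H^2+I_t+\sup_{s\le t}|M_s|\Big),\qquad\la M\ra_t\le4KS_tI_t.$$
By the inequalities of Burkholder--Davis--Gundy, Young and H\"older,
$$\E G_t^{p/2}\le C\,\E\big(\|X_0\|_H^p+I_t^{p/2}+(S_tI_t)^{p/4}\big)\le\frac12\E S_t^{p/2}+C+C\int_0^t\E S_s^{p/2}\dd s.$$
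Each step moves $x$ by at most $1$ in $V$, so $S_T\le(\|X_0\|_H+ck)^2$ and $\E S_T^{p/2}<\infty$. Since $S\le G$, Gronwall's lemma gives $\E S_T^{p/2}\le C$, and then $\E G_T^{p/2}\le C$. Letting $k\to\infty$ we get $\E N(u)^{p/2}\le C$.

By \eqref{growth}, the right-hand side of \eqref{scheme} is now a continuous $H_n$-valued process on all of $[0,T]$, and it extends $x$. Thus $x_{\tau_k}\to x_\tau$ a.s. On the event that $\tau_k<T$ for all $k$, we would have
$$\|x_{\tau_{k+1}}-x_{\tau_k}\|_V=r(x_{\tau_k})\to r(x_\tau)>0,$$
contradicting this convergence. So almost surely $\tau_k=T$ for some $k$.
\end{proof}

By Lemma \ref{L1} and \eqref{growth}, the triples below are bounded in $\K\times\K^*\times J$. We pass to a subsequence along which
\begin{equation}\label{weak}
\xi^n:=\big(u^n,A(\cdot,u^n),B(\cdot,u^n)\big)\longrightarrow\xi=(\bar X,Y,Z)\quad\text{weakly in }\K\times\K^*\times J.
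\end{equation}

\begin{lem}\label{L2}
We have $\E N(\bar X)^{p/2}<\infty$. The process
$$X_t:=X_0+\int_0^tY_s\dd s+\int_0^tZ_s\dd W_s$$
agrees with $\bar X$ $\mathrm{d}t\otimes\PP$-a.e., is continuous in $H$, and satisfies \eqref{moment}.
\end{lem}

\begin{proof}
The functional $u\mapsto\E N(u)^{p/2}$ on $\K$ is convex, and it is lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous, which proves the first claim. For $n\ge i$,
$$\la X^n_t,e_i\ra=\la X_0,e_i\ra+\int_0^t\la A(s,u^n_s),e_i\ra\dd s+\int_0^t\la e_i,B(s,u^n_s)\dd W_s\ra.$$
The two integrals define bounded linear maps from $\K^*$ and from $J$ into $L^1([0,T]\times\Omega)$. So the right-hand side converges weakly in that space to $\la X,e_i\ra$. By \eqref{close}, the left-hand side converges weakly to $\la\bar X,e_i\ra$. Thus $X=\bar X$ a.e. By Theorem \ref{Ito}, $X$ is continuous in $H$, and \eqref{moment} follows from the first claim.
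\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
(1) Existence: By Lemma \ref{L2} it suffices to show that $Y=A(\cdot,\bar X)$ and $Z=B(\cdot,\bar X)$ a.e. Put
$$g_t=K+K\big(1+(1+\|\bar X_t\|_V)^\alpha\big)\big(1+(c+\|\bar X_t\|_H)^\beta\big),\qquad w_t=(T-t)\,e^{-\int_0^tg_s\dd s}.$$
Since $N(\bar X)<\infty$ a.s., $g$ has integrable paths. So $w$ is adapted, absolutely continuous and positive on $[0,T)$, and it decreases from $w_0=T$ to $w_T=0$. In particular $\int_0^T|w'_t|\dd t=T$. From $w'\le-gw$ and \eqref{c} we get
\begin{equation}\label{weight}
\big(K+\rho(\bar X_t+v)\big)w_t\le-w'_t\qquad\text{whenever }\|v\|_V\le1.
\end{equation}
Let $\mathcal E$ be the vector space of triples $(u,y,z)\in\K\times\K^*\times J$ with $\E N(u)<\infty$. On $\mathcal E$ we define the finite quadratic form
$$Q(u,y,z)=\E\int_0^T\Big(w_t\big(2\la y_t,u_t\ra+\|z_t\|_2^2\big)+w'_t\|u_t\|_H^2\Big)\dd t.$$

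\emph{The energy identity.} Suppose that $(u,y,z)\in\mathcal E$ and that $u$ agrees a.e.\ with $x_t=\zeta+\int_0^ty_s\dd s+\int_0^tz_s\dd W_s$, where $\zeta\in L^2(\Omega,\F_0,\PP;H)$. Apply Theorem \ref{Ito} and the product rule to $w_t\|x_t\|_H^2$ on $[0,T]$. The stochastic integral has mean zero, because the square root of its quadratic variation has expectation at most $2T(\E N(u))^{1/2}\|z\|_J$. As $w_0=T$ and $w_T=0$, we find
$$Q(u,y,z)=-T\,\E\|\zeta\|_H^2.$$
Using this for $X^n$ and for $X$, we obtain
\begin{align*}
Q\big(X^n,A(\cdot,u^n),B(\cdot,u^n)\big)&\ge Q\big(X^n,P_nA(\cdot,u^n),P_nB(\cdot,u^n)\big)\\
&=-T\,\E\|P_nX_0\|_H^2\ge-T\,\E\|X_0\|_H^2=Q(\xi).
\end{align*}
By \eqref{close}, replacing $X^n$ with $u^n$ changes the left-hand side by at most
$$\frac{2T}{n}\,\E\int_0^T\|A(t,u^n_t)\|_{V^*}\dd t+\frac{cT}{n}\,\E\big(2N(u^n)^{1/2}+c\big)\le\frac Cn.$$
Hence $\liminf_nQ(\xi^n)\ge Q(\xi)$.

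This inequality is stable under translation:
\begin{equation}\label{lsc}
\liminf_{n\to\infty}Q(\xi^n-\eta)\ge Q(\xi-\eta)\qquad\text{for every }\eta=(\phi,a,b)\in\mathcal E.
\end{equation}
Indeed, expand the form. It suffices to pass to the limit in the cross term
$$\E\int_0^T\Big(w_t\big(\la A(t,u^n_t),\phi_t\ra+\la a_t,u^n_t\ra+\la B(t,u^n_t),b_t\ra_{L_2(U;H)}\big)+w'_t\la u^n_t,\phi_t\ra\Big)\dd t.$$
The terms with $w$ converge by \eqref{weak}, since $w$ is bounded. So does the term with $w'$ if $w'\phi$ is bounded in $H$. The general case follows because $u^n-\bar X$ is bounded in $L^2(|w'|\,\mathrm{d}t\,\mathrm{d}\PP;H)$, and $\phi1_{\{|w'|\,\|\phi\|_H\le R\}}\to\phi$ in that space as $R\to\infty$.

\emph{Monotonicity.} Let $h$ be a progressively measurable process with $\|h\|_V\le1$. For $\lambda\in[0,1]$ take
$$\phi=\bar X-\lambda h,\qquad\eta=\big(\phi,A(\cdot,\phi),B(\cdot,\phi)\big).$$
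Since $N(\phi)\le C(1+N(\bar X))$, the bound \eqref{growth} shows that $\eta\in\mathcal E$ and that $A(\cdot,\phi)$ is bounded in $\K^*$ uniformly in $\lambda$. By $(H2)$ and \eqref{weight}, the integrand of $Q(\xi^n-\eta)$ is nonpositive. Hence $Q(\xi-\eta)\le0$ by \eqref{lsc}, which gives
$$\E\int_0^Tw_t\Big(2\lambda\la Y_t-A(t,\bar X_t-\lambda h_t),h_t\ra+\|Z_t-B(t,\bar X_t-\lambda h_t)\|_2^2\Big)\dd t\le c^2T\lambda^2.$$
The choice $\lambda=0$ yields $Z=B(\cdot,\bar X)$. For $\lambda>0$ we drop the square, divide by $2\lambda$ and let $\lambda\to0$. The integrands converge pointwise by $(H1)$, and they are uniformly integrable because they are bounded in $L^{\alpha'}$. Thus
$$\E\int_0^Tw_t\la Y_t-A(t,\bar X_t),h_t\ra\dd t\le0.$$
Taking $h_t=\operatorname{sgn}\big(\la Y_t-A(t,\bar X_t),e_i\ra\big)\,e_i/\|e_i\|_V$ for $i=1,2,\ldots$, we conclude that $Y=A(\cdot,\bar X)$.

\medskip
(2) Uniqueness: This is the usual argument. Let $X$ and $X'$ be solutions with square integrable initial values. By path continuity, $N(\bar X)$ and $N(\bar X')$ are finite a.s. So \eqref{growth} allows us to apply Theorem \ref{Ito} to $X-X'$, and $\Gamma_t=\int_0^t(K+\rho(\bar X'_s))\dd s$ is finite a.s.\ by \eqref{c}. The product rule and $(H2)$ give
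$$e^{-\Gamma_t}\|X_t-X'_t\|_H^2\le\|X_0-X'_0\|_H^2+2\int_0^te^{-\Gamma_s}\big\la X_s-X'_s,\big(B(s,\bar X_s)-B(s,\bar X'_s)\big)\dd W_s\big\ra.$$
The right-hand side is a nonnegative local martingale, hence a supermartingale. Therefore
\begin{equation}\label{stab}
\E\big(e^{-\Gamma_t}\|X_t-X'_t\|_H^2\big)\le\E\|X_0-X'_0\|_H^2,\qquad t\in[0,T].
\end{equation}
Together with path continuity this proves uniqueness. Since $\Gamma$ depends only on $X'$, it also shows that $L^2$-convergence of initial values implies convergence in probability of the solutions at each time.

\medskip
(3) Markov property: If $A$ and $B$ do not depend on $(t,\omega)$, we may replace $f$ by one of its finite values and so take it constant. Fix $s<t\le T$. For $\zeta\in L^p(\Omega,\F_s,\PP;H)$ let $X^\zeta$ be the solution on $[s,T]$ that starts from $\zeta$. For $x\in H$, part (1) also applies in the augmented filtration generated by the increments of $W$ after time $s$. By uniqueness $X^x$ is adapted to that filtration, so it is independent of $\F_s$.

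Let $\varphi:H\to\mathbb R$ be bounded and continuous. The function $P_{s,t}\varphi(x):=\E\varphi(X^x_t)$ is bounded, and it is continuous by \eqref{stab}. If $\zeta$ takes finitely many values $x_i$, uniqueness gives $X^\zeta=\sum_i1_{\{\zeta=x_i\}}X^{x_i}$, and hence
$$\E\big(\varphi(X^\zeta_t)\mid\F_s\big)=P_{s,t}\varphi(\zeta).$$
By \eqref{stab} and $L^2$-approximation this identity extends to every $\zeta$. For $\zeta=X_s$, uniqueness gives $X^\zeta_t=X_t$. So $\E(\varphi(X_t)\mid\F_s)=P_{s,t}\varphi(X_s)$, and a monotone class argument extends this to bounded Borel $\varphi$.
\qed

\section{Application to the approximation of solutions}

The same quadratic form shows that the polygons converge strongly. This section is not needed for Theorem \ref{T1}.

\begin{cor}
Under the assumptions of Theorem \ref{T1}, the whole sequence constructed in Lemma \ref{L1} satisfies
$$\lim_{n\to\infty}\E\int_0^T\|X^n_t-X_t\|_H^q\dd t=0,\qquad1\le q<p.$$
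\end{cor}

\begin{proof}
Consider a subsequence for which \eqref{weak} holds. We have shown that $\xi=(\bar X,A(\cdot,\bar X),B(\cdot,\bar X))$. Since $-w'_t=g_tw_t+e^{-\int_0^tg_s\dd s}$, condition $(H2)$ gives
$$\E\int_0^Te^{-\int_0^tg_s\dd s}\,\|u^n_t-\bar X_t\|_H^2\dd t\le-Q(\xi^n-\xi).$$
By \eqref{lsc} with $\eta=\xi$, the upper limit of the right-hand side is at most $0$. In view of \eqref{close}, $\|X^n-X\|_H\to0$ in $\mathrm{d}t\otimes\PP$-measure along this subsequence. Every subsequence has a further subsequence of this kind, and $X$ is unique, so the whole sequence converges in measure. It is also bounded in $L^p([0,T]\times\Omega;H)$, and the claim follows.
\end{proof}

\begin{rem}
(1) The corollary applies in particular to the stochastic reaction-diffusion, Burgers and 2-D Navier--Stokes equations treated in \cite[Section 3]{LR10}.

(2) We have used the integrability of $f$ only through $\E(\int_0^Tf_t\dd t)^{p/2}<\infty$. Lemma \ref{L2} also gives $\E(\int_0^T\|X_t\|_V^\alpha\dd t)^{p/2}<\infty$, which is slightly more than \eqref{moment}.
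\end{rem}

\section{Appendix: The It\^o formula for the square of the norm}

The following classical result is due to Krylov and Rozovskii \cite[Theorems I.3.1 and I.3.2]{KR79}. It concerns arbitrary It\^o processes in a Gelfand triple and involves no equation and no monotonicity.

\begin{thm}\label{Ito}
Let $\zeta$ be an $\F_0$-measurable $H$-valued random variable. Let $u,y,z$ be progressively measurable processes with values in $V$, $V^*$ and $L_2(U;H)$ respectively, such that
$$\int_0^T\big(\|u_t\|_V^\alpha+\|y_t\|_{V^*}^{\alpha'}+\|z_t\|_2^2\big)\dd t<\infty\qquad\PP\text{-a.s.}$$
Assume that the $V^*$-valued process $x_t=\zeta+\int_0^ty_s\dd s+\int_0^tz_s\dd W_s$ agrees with $u$ $\mathrm{d}t\otimes\PP$-a.e. Then $x$ is a continuous adapted $H$-valued process and, $\PP$-a.s.\ for all $t\in[0,T]$,
$$\|x_t\|_H^2=\|\zeta\|_H^2+\int_0^t\big(2\la y_s,u_s\ra+\|z_s\|_2^2\big)\dd s+2\int_0^t\la x_s,z_s\dd W_s\ra.$$
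\end{thm}

The existence proof needs only the case $\zeta\in L^2(\Omega;H)$ and $(u,y,z)\in\mathcal E$, which is contained in \cite[Theorem 4.2.5]{PR07}. For the version under almost sure integrability, used for uniqueness, see also \cite[Theorem 2.1]{GS17}.

\begin{thebibliography}{99}

\bibitem{Bi81}
K.~Bichteler, \emph{Stochastic integration and $L^p$-theory of semimartingales}, Ann. Probab. \textbf{9} (1981), 49--89.

\bibitem{Br00}
H.~Breckner, \emph{Galerkin approximation and the strong solution of the Navier--Stokes equation}, J. Appl. Math. Stochastic Anal. \textbf{13} (2000), 239--259.

\bibitem{GM05}
I.~Gy\"ongy and A.~Millet, \emph{On discretization schemes for stochastic evolution equations}, Potential Anal. \textbf{23} (2005), 99--134.

\bibitem{GS17}
I.~Gy\"ongy and D.~\v{S}i\v{s}ka, \emph{It\^o formula for processes taking values in intersection of finitely many Banach spaces}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{5} (2017), 428--455.

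\bibitem{Ka95}
R.L.~Karandikar, \emph{On pathwise stochastic integration}, Stochastic Process. Appl. \textbf{57} (1995), 11--18.

\bibitem{Kr90}
N.V.~Krylov, \emph{A simple proof of the existence of a solution to the It\^o equation with monotone coefficients}, Theory Probab. Appl. \textbf{35} (1990), 583--587.

\bibitem{KR79}
N.V.~Krylov and B.L.~Rozovskii, \emph{Stochastic evolution equations}, Itogi Nauki i Tekhniki, Sovrem. Probl. Mat. \textbf{14} (1979), 71--146; English translation in J. Soviet Math. \textbf{16} (1981), 1233--1277.

\bibitem{LR10}
W.~Liu and M.~R\"ockner, \emph{SPDE in Hilbert space with locally monotone coefficients}, J. Funct. Anal. \textbf{259} (2010), 2902--2922.

\bibitem{LR15}
W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Universitext, Springer, 2015.

\bibitem{MSS20}
C.~Marinelli, L.~Scarpa and U.~Stefanelli, \emph{An alternative proof of well-posedness of stochastic evolution equations in the variational setting}, arXiv:2009.09700 (2020).

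\bibitem{MS02}
J.-L.~Menaldi and S.S.~Sritharan, \emph{Stochastic 2-D Navier--Stokes equation}, Appl. Math. Optim. \textbf{46} (2002), 31--53.

\bibitem{Mi62}
G.J.~Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{NS20}
Neelima and D.~\v{S}i\v{s}ka, \emph{Coercivity condition for higher moment a priori estimates for nonlinear SPDEs and existence of a solution under local monotonicity}, Stochastics \textbf{92} (2020), 684--715.

\bibitem{Pa75}
E.~Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Ph.D. thesis, Universit\'e Paris XI, 1975.

\bibitem{PR07}
C.~Pr\'ev\^ot and M.~R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Mathematics, vol. 1905, Springer, 2007.

\bibitem{RSZ24}
M.~R\"ockner, S.~Shang and T.~Zhang, \emph{Well-posedness of stochastic partial differential equations with fully local monotone coefficients}, Math. Ann. \textbf{390} (2024), 3419--3469.

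\end{thebibliography}
\end{document}
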